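# A dimension count for the extended weight semigroups of affine spherical homogeneous spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avdeev computed the extended weight semigroups, and the highest weight functions that generate them, for all strictly irreducible affine spherical homogeneous spaces of non-simple semisimple groups. We give a short proof of his theorem. We write the functions down as classical invariants and show by one dimension count that there are no others. The proof uses no branching theorems, normal forms or spherical systems, and it does not assume sphericity.

## 1. Introduction

Let $G$ be a simply connected semisimple complex algebraic group, $B=TU$ a Borel subgroup, $H\subset G$ a connected reductive subgroup, and $H_0=[H,H]$. A *weight function* of weight $(\lambda,\chi)$ is a nonzero $f\in\mathbb C[G]$ such that
$$f(b^{-1}gh)=\lambda(b)\chi(h)f(g)\qquad(b\in B,\ g\in G,\ h\in H).$$
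These weights form the *extended weight semigroup* $\widehat\Gamma(G/H)$. Its part with $\chi=0$ is the usual weight semigroup. The weight functions span the algebra $A={}^U\mathbb C[G]^{H_0}$, since they are the eigenvectors of the torus $T\times H/H_0$ in it. When $H=H_0$ we write $\lambda$ for $(\lambda,0)$.

### Previous work

The pair $(G,H)$ is *spherical* if $B\times H$ has an open orbit in $G$. Krämer [Kr] found the spherical pairs with $G$ simple and their weight semigroups. Brion [Br] and Mikityuk [Mi] showed that the strictly irreducible spherical pairs with $G$ non-simple are the diagonal pairs $(L\times L,L)$ and eight further families. These are Cases 0–8 below.

Avdeev [Av] found free generators of $\widehat\Gamma(G/H)$ and of $A$ for the eight families. His proof starts from sphericity and the multiplicity-one theorem of Vinberg and Kimelfeld. Cases 1 and 2 then rest on the Gelfand–Tsetlin branching rules. Cases 3–8 rest on five separate reductions of generic matrices to normal form, followed by an analysis of the denominators that appear.

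The semigroups can also be obtained from the spherical systems listed by Bravi and Pezzini [BP], by the procedure of Pezzini and van Pruijssen [PvP]. That route depends on the classification theory of spherical varieties and does not give formulas for the functions.

For related monoids, Avdeev and Petukhov [AP] compute the rank and then exhibit that many indecomposable elements, as [Av] does in Cases 1 and 2. They obtain the rank from a theorem of Panyushev and the classification of spherical modules.

### What is new

The theorem is Avdeev's; the contribution here is the proof. The Proposition of §3 shows that a list of weight functions is complete by means of a numerical identity read off from the list itself. Nothing about $G/H$ has to be known beforehand: neither its sphericity, nor its rank, nor a generic stabilizer. The same argument covers all cases, and it also identifies the open $B\times H$-orbit.

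The ideas in the Proposition are classical. Its first step is an infinitesimal form of the local structure theorem [BLV, Kn], which underlies the known formula $\dim X=\operatorname{rk}X+\dim G/P(X)$ for spherical varieties. Its last step is the usual argument for relative invariants [SK]. We prove what we need of both.

Apart from textbook Lie theory and linear algebra, we use one general fact, which [Av] also uses.

> **(F)** The ring $\mathbb C[G]$ is factorial [Po], and its units are the nonzero constants [Ro].

## 2. The theorem

Write $G=G_1\times G_2$ or $G_1\times G_2\times G_3$, and $g=(g_1,g_2,\dots)$. The fundamental weights of the three factors are $\pi_i,\varphi_i,\psi_i$, and $\pi_0=0$. Let $V_\lambda$ be the simple module of highest weight $\lambda$, with highest weight vector $v_\lambda$.

In the natural module of a classical factor, let $e_1,e_2,\dots$ be vectors of the standard weights $\varepsilon_1,\varepsilon_2,\dots$. Then $e_1\wedge\dots\wedge e_i$ is a highest weight vector of weight $\varepsilon_1+\dots+\varepsilon_i$. Put
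$$x_i=g_1^{-1}e_i,\qquad y_i=g_2^{-1}e_i,\qquad z_i=g_3^{-1}e_i,$$
and $X_i=x_1\wedge\dots\wedge x_i$, $Y_i=y_1\wedge\dots\wedge y_i$, $X_0=1$. Cases 1–8 are numbered as in [Av].

**Case 0.** Here $G=L\times L$ with $L$ simple, and $H$ is the diagonal. Let $\varphi_i^*$ be the weight dual to $\varphi_i$. The functions are
$$\langle g_1^{-1}v_{\pi_i},\,g_2^{-1}v_{\varphi_i^*}\rangle,\quad\text{of weight }\pi_i+\varphi_i^*\qquad(1\le i\le\operatorname{rk}L).$$

**Case 1** ($n\ge2$). Here $G=\mathrm{SL}_n\times\mathrm{SL}_{n+1}$. Write $\mathbb C^{n+1}=\mathbb C^n\oplus\mathbb Ce$. The group $H$ consists of the pairs $(a,\ ta\oplus t^{-n})$ with $a\in\mathrm{SL}_n$ and $t\in\mathbb C^\times$, and $\chi_0$ is the character $t$. Put $\pi_n=0$ and identify $\Lambda^{n+1}\mathbb C^{n+1}$ with $\mathbb C$. For $1\le i\le n$ the functions are
$$
\begin{aligned}
&X_i\wedge Y_{n+1-i}, &&\text{of weight }(\pi_i+\varphi_{n+1-i},\ i\chi_0),\\
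&X_{n-i}\wedge e\wedge Y_i, &&\text{of weight }(\pi_{n-i}+\varphi_i,\ -i\chi_0).
\end{aligned}
$$

**Case 2** ($n\ge3$). Here $G=\mathrm{Spin}_n\times\mathrm{Spin}_{n+1}$ and $H=\mathrm{Spin}_n$ is embedded diagonally. Write $\mathbb C^{n+1}=\mathbb C^n\oplus\mathbb Ce$, an orthogonal sum, and extend the scalar product to exterior powers. The first $n-2$ functions $d_1,\dots,d_{n-2}$ are the Gram determinants
$$d_{2i-1}=(X_{i-1}\wedge e,\ Y_i),\qquad d_{2i}=(X_i,\ Y_i).$$
For $j\le n-3$ the weight of $d_j$ is $\pi_{\lfloor j/2\rfloor}+\varphi_{\lceil j/2\rceil}$. There are two more functions $s_\pm$, and the remaining weights are as follows.

| | $d_{n-2}$ | $s_+$ | $s_-$ |
|---|---|---|---|
| $n=2k$ | $\pi_{k-1}+\pi_k+\varphi_{k-1}$ | $\pi_k+\varphi_k$ | $\pi_{k-1}+\varphi_k$ |
| $n=2k+1$ | $\pi_{k-1}+\varphi_k+\varphi_{k+1}$ | $\pi_k+\varphi_{k+1}$ | $\pi_k+\varphi_k$ |

If the weight listed for $s_\pm$ is $\pi_p+\varphi_q$, then
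$$s_\pm=\beta(g_1^{-1}v_{\pi_p},\,g_2^{-1}v_{\varphi_q}),$$
where $\beta$ is a nonzero $\mathrm{Spin}_n$-invariant pairing of these two spinor modules. Such a pairing exists because $V_{\pi_p}$ is a $\mathrm{Spin}_n$-summand of $V_{\varphi_q}$, and the spin module of an odd spin group is self-dual.

**Cases 3–8.** The groups are the following. The parameters are at least $1$ unless a bound is shown.

| Case | $G$ | $H_0$ |
|---|---|---|
| 3 ($n\ge3$), 4 ($n\ge5$) | $\mathrm{SL}_n\times\mathrm{Sp}_{2m}$ | $\mathrm{SL}_{n-2}\times\mathrm{Sp}_2\times\mathrm{Sp}_{2m-2}$ |
| 5 | $\mathrm{Sp}_{2n}\times\mathrm{Sp}_{2m}$ | $\mathrm{Sp}_{2n-2}\times\mathrm{Sp}_2\times\mathrm{Sp}_{2m-2}$ |
| 6 ($n\ge3$) | $\mathrm{Sp}_{2n}\times\mathrm{Sp}_4$ | $\mathrm{Sp}_{2n-4}\times\mathrm{Sp}_4$ |
| 7 | $\mathrm{Sp}_{2n}\times\mathrm{Sp}_{2m}\times\mathrm{Sp}_{2l}$ | $\mathrm{Sp}_{2n-2}\times\mathrm{Sp}_{2m-2}\times\mathrm{Sp}_{2l-2}\times\mathrm{Sp}_2$ |
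| 8 | $\mathrm{Sp}_{2n}\times\mathrm{Sp}_4\times\mathrm{Sp}_{2m}$ | $\mathrm{Sp}_{2n-2}\times\mathrm{Sp}_2\times\mathrm{Sp}_2\times\mathrm{Sp}_{2m-2}$ |

To describe the embeddings, let $(W,\omega)$ be a symplectic space, of dimension $4$ in Cases 6 and 8 and of dimension $2$ otherwise.

- In Cases 3–7 the natural module of $G_i$ is $W\oplus C_i$, and we put $D=\mathrm{Sp}(W)$.
- In Case 8, $W=W_1\oplus W_2$ is an orthogonal sum of two planes. The three natural modules are $W_1\oplus C_1$, $W$ (so $C_2=0$) and $W_2\oplus C_3$, and we put $D=\mathrm{Sp}(W_1)\times\mathrm{Sp}(W_2)$.

The sums are orthogonal when $G_i$ is symplectic. Then $H_0=D\times\prod K_i$, where $K_i$ is $\mathrm{SL}(C_i)$ or $\mathrm{Sp}(C_i)$ according to the type of $G_i$.

We have $H=H_0$ except in Case 3. There $H$ consists of the pairs $(ta\oplus k_1,\ a\oplus k_2)\in G$ with $t\in\mathbb C^\times$, $a\in D$, $k_1\in\mathrm{GL}(C_1)$ and $k_2\in K_2$, and $\chi_0$ is the character $t$.

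A bar denotes the component of a vector in $W$. Put
$$[p,q]=\omega(\bar p,\bar q),\qquad\text{and}\qquad[p,q,r,s]=\det(\bar p,\bar q,\bar r,\bar s)\quad\text{if }\dim W=4.$$
In Cases 3 and 4, which have no third factor, let $z_1=g_1^{-1}e_n^*$ and $z_2=g_1^{-1}e_{n-1}^*$. Here $\bar z_i$ is the restriction of the covector $z_i$ to $W$, and we identify $W^*$ with $W$ by $\omega$.

The functions and their weights are:

| Function | Case 3 | Case 4 | Case 5 | Case 7 |
|---|---|---|---|---|
| $[x_1,x_2]$ | $(\pi_2,-2\chi_0)$ | $\pi_2$ | $\pi_2$ | $\pi_2$ |
| $[y_1,y_2]$ | $(\varphi_2,0)$ | $\varphi_2$ | $\varphi_2$ | $\varphi_2$ |
| $[z_1,z_2]$ | $(\pi_{n-2},2\chi_0)$ | $\pi_{n-2}$ | absent | $\psi_2$ |
| $[x_1,y_1]$ | $(\pi_1+\varphi_1,-\chi_0)$ | $\pi_1+\varphi_1$ | $\pi_1+\varphi_1$ | $\pi_1+\varphi_1$ |
| $[y_1,z_1]$ | $(\pi_{n-1}+\varphi_1,\chi_0)$ | $\pi_{n-1}+\varphi_1$ | absent | $\varphi_1+\psi_1$ |
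| $[x_1,z_1]$ | $(\pi_1+\pi_{n-1},0)$ | $\pi_1+\pi_{n-1}$ | absent | $\pi_1+\psi_1$ |

| Function, Case 6 | Weight | Function, Case 8 | Weight |
|---|---|---|---|
| $[x_1,x_2]$ | $\pi_2$ | $[x_1,x_2]$ | $\pi_2$ |
| $[x_1,x_2,x_3,x_4]$ | $\pi_4$ | $[z_1,z_2]$ | $\psi_2$ |
| $[x_1,x_2,y_1,y_2]$ | $\pi_2+\varphi_2$ | $[w,w',y_1,y_2]$ | $\varphi_2$ |
| $[x_1,y_1]$ | $\pi_1+\varphi_1$ | $[x_1,y_1]$ | $\pi_1+\varphi_1$ |
| $[x_1,x_2,x_3,y_1]$ | $\pi_3+\varphi_1$ | $[y_1,z_1]$ | $\varphi_1+\psi_1$ |
| $[x_1,u,y_1,y_2]$ | $\pi_1+\pi_3+\varphi_2$ | $[x_1,z_1,y_1,y_2]$ | $\pi_1+\varphi_2+\psi_1$ |

Here $u=[x_2,x_3]x_1-[x_1,x_3]x_2+[x_1,x_2]x_3$, and $w,w'$ is a fixed basis of $W_1$.

*Small parameters.* Omit a function if its weight calls for the second fundamental weight of $\mathrm{Sp}_2$ or the fourth of $\mathrm{Sp}_6$. In Case 3 with $n=3$, omit $[x_1,z_1]$.

**Theorem.** *In each case let $f_1,\dots,f_r$ be the listed functions.*

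1. *They are weight functions of the listed weights, and these weights freely generate $\widehat\Gamma(G/H)$.*
2. *They freely generate the algebra $A$. A weight function is determined up to a scalar by its weight.*
3. *The set $\{f_1\cdots f_r\ne0\}$ is a single $B\times H$-orbit. In particular $(G,H)$ is spherical.*

Parts 1 and 2 are the main results of [Av].

## 3. A criterion for completeness

Say that a dominant weight $\mu$ *occurs* if $V_\mu$ has a nonzero $H_0$-fixed vector.

If $f$ is a weight function of weight $(\mu,\chi)$, then $\mu$ occurs. Indeed, $f$ generates a copy of $V_\mu$ in $\mathbb C[G/H_0]$, evaluation at the base point is a nonzero $H_0$-invariant linear form on it, and $H_0$ is reductive. If $\mu=0$, then $f$ is constant.

**Proposition.** *Let $f_1,\dots,f_r$ be weight functions of weights $(\lambda_i,\chi_i)$. Let $N$ be the number of positive roots not orthogonal to $\lambda=\sum\lambda_i$. Assume that*

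- *(a) the weights $(\lambda_i,\chi_i)$ are linearly independent;*
- *(b) $r+N=\dim G/H_0$;*
- *(c) no $\lambda_i$ is a sum of two nonzero weights that both occur.*

*Then $\{f_1\cdots f_r\neq0\}$ is a single $B\times H$-orbit, and every weight function is a scalar multiple of a monomial in the $f_i$. The $f_i$ freely generate $A$, and their weights freely generate $\widehat\Gamma(G/H)$.*

*Proof.* The product $F=f_1\cdots f_r$ is a highest weight vector of weight $\lambda$ in $\mathbb C[G/H_0]$. Fix any $g$ with $F(g)\ne0$.

*Step 1: $\dim UgH_0\ge N+\dim H_0$.* Choose root vectors with $[E_\alpha,E_{-\alpha}]=\alpha^\vee$. Let $\xi=\sum c_\alpha E_\alpha$ be nonzero, where $\alpha$ runs over the $N$ positive roots not orthogonal to $\lambda$. Choose $\gamma$ of least height with $c_\gamma\ne0$.

For every other $\alpha$ with $c_\alpha\neq0$, the difference $\alpha-\gamma$ is neither zero nor a negative root. So $[E_\alpha,E_{-\gamma}]$ lies in $\operatorname{Lie}U$ and kills $F$. Since also $\xi F=0$, we get
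$$\xi(E_{-\gamma}F)=[\xi,E_{-\gamma}]F=c_\gamma\langle\lambda,\gamma^\vee\rangle F.$$
The right side does not vanish at the point $gH_0$, so neither does the vector field $\xi$. Hence the $U$-orbit of this point has dimension at least $N$.

*Step 2: $BgH$ is open.* By (a), the weights define a surjective homomorphism $B\times H\to(\mathbb C^\times)^r$. The map
$$(f_1,\dots,f_r)\colon BgH\to(\mathbb C^\times)^r$$
is equivariant for it. So this map is onto, and its fibres are translates of one another. The fibre through $g$ contains $UgH_0$. By Step 1 and (b),
$$\dim BgH\ge r+N+\dim H_0=\dim G.$$
Thus every orbit in $\{F\neq0\}$ is open. Since $G$ is irreducible, there is only one such orbit.

*Step 3: factorization.* Every factor of a weight function $f$ is a weight function. Indeed, the connected group $B\times H$ preserves each irreducible component of $\{f=0\}$, so by (F) it multiplies each prime factor of $f$ by constants. By (c), therefore, no $f_i$ is a product of two nonconstant functions. By (a), no $f_i$ is constant. So the $f_i$ are prime.

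An arbitrary weight function $f$ has no zero on the dense orbit $\{F\ne0\}$. By the Nullstellensatz it divides a power of $F$, and by (F) it is a scalar multiple of a monomial in the $f_i$. By (a), distinct monomials have distinct weights, so they form a basis of $A$. ∎

## 4. Proof of the theorem

We check that the listed functions have the listed weights and are nonzero, and then verify (a), (b) and (c).

### The weights

Each listed function is multilinear in vectors such as $X_i$ and $Y_j$, and is built from $H_0$-invariant operations. (The vector $u$ depends linearly on $X_3$.) So it has the form
$$f(g)=\ell(g^{-1}v),$$
where $v$ is a tensor product of highest weight vectors and $\ell$ is an $H_0$-invariant linear form. If $v$ has weight $\mu$, then $f(b^{-1}g)=\mu(b)f(g)$. This gives the listed $B$-weights. In Cases 3 and 4 we use that $e_n^*$ and $e_n^*\wedge e_{n-1}^*$ are highest weight vectors of weights $\pi_{n-1}$ and $\pi_{n-2}$.

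For the characters of $H$, replace $g$ by $gh$.

- In Case 1 this multiplies the $x_i$ by $t$ and $e$ by $t^{-n}$, and then applies the unimodular map $(ta\oplus t^{-n})^{-1}$ to all of $x_i,e,y_j$.
- In Case 3 it multiplies the $\bar x_i$ by $t^{-1}$ and the $\bar z_i$ by $t$, and then applies $a^{-1}\in\mathrm{Sp}(W)$ to all of $\bar x_i,\bar y_i,\bar z_i$.

This gives the listed multiples of $\chi_0$.

### Cases 0–2

*Nonvanishing.* In these cases $v$ lies in an irreducible $G$-module on which $\ell\ne0$, so $f\ne0$. For the $d_j$, recall that $\Lambda^i\mathbb C^m$ is irreducible under $\mathrm{Spin}_m$ when $2i<m$.

*(a)* Case 0 is clear.

In Case 1, consider a relation with coefficients $p_i$ on the first series of weights and $q_i$ on the second. The coefficients of the $\varphi$'s give $p_i=-q_{n+1-i}$, and those of the $\pi$'s give $p_i=-q_{n-i}$ for $i<n$. So all $p_i$ equal one number $p$, and all $q_i$ equal $-p$. The coefficient of $\chi_0$ is then $n(n+1)p$, so $p=0$.

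In Case 2, let $\theta_1,\theta_3,\dots$ be the weights $\varepsilon_1,\varepsilon_2,\dots$ of $G_2$, and let $\theta_2,\theta_4,\dots$ be those of $G_1$. The listed weights are
$$\theta_1+\dots+\theta_j\quad(1\le j\le n-2),\qquad\tfrac12(\theta_1+\dots+\theta_{n-1}\pm\theta_n),$$
and these are independent.

*(b)* Every fundamental weight appears in $\lambda$, so $N=\dim U$. The numbers are:

| Case | $r$ | $N$ | $\dim G/H_0$ |
|---|---|---|---|
| 0 | $\operatorname{rk}L$ | $\dim L-\operatorname{rk}L$ | $\dim L$ |
| 1 | $2n$ | $n^2$ | $n^2+2n$ |
| 2 | $n$ | $n(n-1)/2$ | $n(n+1)/2$ |

*(c)* Since $H_0$ projects onto $G_1$, every nonzero weight that occurs involves some $\varphi_j$. The only listed weight with more than one summand $\varphi_j$ is $\pi_{k-1}+\varphi_k+\varphi_{k+1}$, in Case 2 with $n=2k+1$. If it split, then $\varphi_k$ or $\varphi_{k+1}$ would occur. But both half-spin modules restrict to the spin module of $H$, which has no fixed vector.

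### Cases 3–8

*Nonvanishing.* The components $g_i$ can be chosen independently, so we determine which vectors each factor can produce.

Consider a symplectic factor, say $G_1$, with natural module $W\oplus C_1$ (in Case 8 read $W_1$ for $W$). Suppose that $2\lfloor j/2\rfloor\le\dim C_1$. Then $\bar x_1,\dots,\bar x_j$ can be any independent vectors $a_1,\dots,a_j\in W$. Indeed, their skew Gram matrix has rank at most $2\lfloor j/2\rfloor$, so there are $c_1,\dots,c_j\in C_1$ with the opposite Gram matrix. The vectors $a_i+c_i$ are independent and span an isotropic subspace. By Witt's theorem they equal $x_1,\dots,x_j$ for some $g_1$.

This applies to every symplectic factor in every function not omitted, except for $G_2=\mathrm{Sp}_4$ in Cases 6 and 8. There $y_1,y_2$ is an arbitrary basis of an arbitrary Lagrangian plane in $W$. Every plane in $W$ has a Lagrangian complement. So $[p,q,y_1,y_2]$ can be made nonzero whenever $\bar p,\bar q$ are independent. The pair $\bar x_1,\bar u$ is independent when $\bar x_1,\bar x_2,\bar x_3$ are independent and $[x_1,x_2]\neq0$.

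For $G_1=\mathrm{SL}_n$, either of the pairs $(x_1,x_2)$ and $(z_1,z_2)$ can be any independent pair. The pair $(x_1,z_1)$ can be any nonzero vector and nonzero covector with $z_1(x_1)=0$. Since $C_1\ne0$, the contribution $\pm[x_1,z_1]$ of $W$ to $z_1(x_1)$ can be nonzero.

So none of the brackets vanishes identically.

*(a)* In Cases 4, 6, 7 and 8, the first three weights span the same space as three distinct fundamental weights. Modulo this space, the last three are the pairwise sums of three further fundamental weights. So the six weights are independent.

The same argument covers Case 3 with $n\ge5$. It also covers $n=4$, where the first three weights span the same space as $\pi_2,\varphi_2,\chi_0$. Case 5 and the small symplectic factors give sublists of these lists.

In Case 3 with $n=3$, the weights other than $(\varphi_2,0)$ are
$$(\pi_1,2\chi_0),\quad(\pi_1+\varphi_1,-\chi_0),\quad(\pi_2+\varphi_1,\chi_0),\quad(\pi_2,-2\chi_0).$$
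Up to a scalar, the only relation among the first components is the alternating sum. Its second component is $6\chi_0\ne0$.

*(b)* Let $N_i$ be the contribution of $G_i$ to $N$, and put $\delta_i=\dim G_i/K_i-N_i$. Then
$$\dim G/H_0-N=\sum\delta_i-\dim D.$$
The roots orthogonal to $\lambda$ form the subsystem obtained by deleting from the Dynkin diagram the nodes that appear in $\lambda$. There are four kinds of factor.

| $G_i/K_i$ | Nodes in $\lambda$ | $\dim G_i/K_i$ | $N_i$ | $\delta_i$ |
|---|---|---|---|---|
| $\mathrm{Sp}_{2n}/\mathrm{Sp}_{2n-2}$, $n\ge2$ | $1,2$ | $4n-1$ | $n^2-(n-2)^2$ | $3$ |
| $\mathrm{Sp}_{2n}/\mathrm{Sp}_{2n-4}$, $n\ge4$ | $1,2,3,4$ | $8n-6$ | $n^2-(n-4)^2$ | $10$ |
| $\mathrm{SL}_n/\mathrm{SL}_{n-2}$, $n\ge4$ | $1,2,n-2,n-1$ | $4n-4$ | $\binom n2-\binom{n-4}2$ | $6$ |
| $\mathrm{Sp}_4/\{1\}$ | $1,2$ | $10$ | $4$ | $6$ |

Hence $\sum\delta_i-\dim D$ takes the following values.

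| Cases 3, 4 | Case 5 | Case 6 | Case 7 | Case 8 |
|---|---|---|---|---|
| $6+3-3=6$ | $3+3-3=3$ | $10+6-10=6$ | $3+3+3-3=6$ | $3+6+3-6=6$ |

In each case this is the number of listed functions.

For the small factors $\mathrm{Sp}_2/\{1\}$, $\mathrm{Sp}_6/\mathrm{Sp}_2$ and $\mathrm{SL}_3/\{1\}$, all nodes appear in $\lambda$. Then $\delta_i$ equals $3-1=2$, $18-9=9$ and $8-3=5$ respectively. So each small factor lowers the total by one, and it also removes exactly one function from the list.

*(c)* A fundamental weight cannot split. Every other $\lambda_i$ is a sum of two or three fundamental weights, so any splitting of it has a fundamental weight as one summand.

The natural modules have no $H_0$-fixed vectors, so $\pi_1,\varphi_1,\psi_1$ do not occur. The one exception is $\pi_1$ in Case 3 with $n=3$, where both non-fundamental $\lambda_i$ contain $\varphi_1$. This leaves only two cases to examine.

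- In Case 6 the weights $\pi_2+\varphi_2$ and $\pi_1+\pi_3+\varphi_2$ remain. The weight $\varphi_2$ does not occur, because $H$ projects onto $G_2$. The weight $\pi_3$ does not occur, because $(-1,-1)\in H$ acts on $V_{\pi_3}$ by $-1$.
- In Case 8 the splitting $\varphi_2+(\pi_1+\psi_1)$ remains. The weight $\pi_1+\psi_1$ does not occur, because $H$ has an element with components $-1$ in $G_1$ and $1$ in $G_3$.

The Proposition now applies in every case, and the theorem is proved. ∎

## 5. Complement: the spinor functions as square roots

In Case 2, Avdeev describes $s_\pm$ as square roots of determinants, and he also gives generators for the pair $(\mathrm{SO}_n\times\mathrm{SO}_{n+1},\mathrm{SO}_n)$. Both descriptions follow from the theorem.

The formulas for $d_j$ also make sense for $j=n-1$ and $j=n$. Define $d_n'$ like $d_n$, using the basis vector of weight $-\theta_n$ in place of the one of weight $\theta_n$.

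These three functions are nonzero. When the function involves $Y_i$ with $2i\le n$, the values of $Y_i$ span the irreducible module $\Lambda^i\mathbb C^{n+1}$, and the claim follows. This leaves $d_n$ and $d_n'$ for $n=2k+1$. Choose $g_2$ so that $y_1,\dots,y_k$ lie in $\mathbb C^n$ and are dual to $x_1,\dots,x_k$. Then $d_n=(e,y_{k+1})$. This is nonzero because $\mathbb C^n$ has no isotropic subspace of dimension $k+1$. The same argument applies to $d_n'$.

Comparing weights and using part 2 of the theorem, we get, up to nonzero scalars,
$$d_{n-1}=s_+s_-,\qquad d_n=s_+^2,\qquad d_n'=s_-^2.$$
The algebra $A$ of the pair $(\mathrm{SO}_n\times\mathrm{SO}_{n+1},\mathrm{SO}_n)$ is spanned by the monomials of even total degree in $s_\pm$. It is therefore generated by $d_1,\dots,d_n,d_n'$.
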